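\documentclass[pdftex,twocolumn,epjc3]{svjour3}
\RequirePackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\journalname{Eur. Phys. J. C}

\begin{document}

\title{Stable Interacting Holographic Generalized Chaplygin Gas with a static Kaluza-Klein dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Interacting holographic dark energy with a Generalized Chaplygin Gas correspondence is studied in compact Kaluza-Klein cosmology. Earlier models of this kind let the fifth dimension expand and infer stability at one epoch from the sign of a background derivative. We give a covariant action with the same holographic equation of state and a fifth dimension of constant radius $\ell$. Around every four-dimensional solution, with or without symmetry, the kinetic terms of the whole Kaluza-Klein tower are positive if and only if $\rho-p<3/\ell^2$. Each level then obeys a well-posed system whose characteristics are the light cone and the sound cone. On the holographic solution, once the Hubble length exceeds $\sqrt2\,\ell$, the massless modes stay bounded and all massive modes decay exponentially, uniformly in wave number and level. The model is thus linearly stable for all later times, although the dark energy may be phantom and the null energy condition fails along the fifth dimension.
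\end{abstract}

\section{Introduction}

Distant supernovae show that the expansion of the universe is speeding up \cite{riess,perlm}. In general relativity this requires a component of negative pressure, called Dark Energy (DE). One candidate is the Generalized Chaplygin Gas (GCG) \cite{kamen,bento}, with the equation of state:
\begin{equation}
\label{gcg}
p=-\frac{A}{\rho^{\alpha}},\qquad 0<\alpha\le1 .
\end{equation}
It follows from a generalized Born-Infeld action and describes dark matter and DE as one fluid. A potential in that action makes $A$ variable \cite{guo}. A second candidate is Holographic Dark Energy (HDE) \cite{cohen,li}, whose density is fixed by an infrared cutoff $L$. A covariant four-dimensional model motivated by HDE was recently given in \cite{defelice}.

Setare \cite{setare} combined the two candidates and found a negative squared speed of sound. Sharif and Khanum \cite{sharif} introduced interacting HDE in Kaluza-Klein (KK) cosmology. Ghose, Saha and Paul \cite{gsp} added the GCG correspondence, and reported a model that has a phantom past and is stable at present. Tsallis \cite{saha} and R\'enyi \cite{renyi} versions followed. Two problems remain in the models of \cite{gsp,saha}. Stability is judged from a derivative of background quantities, and no perturbation equation is solved. Also, the fifth dimension grows as fast as the other three, so that Newton's constant varies at the rate $\dot G/G=-H$.

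The second problem is a serious one. Wesley \cite{wesley} and Steinhardt and Wesley \cite{sw} showed that acceleration with a static flat extra dimension violates the null energy condition (NEC) along that dimension, by an amount which must follow the four-dimensional matter in time. Such a violation usually brings a ghost. The usual sources are Casimir energy and branes of negative tension. For these, L\"ust and Masias \cite{lust} recently compared the KK spectrum on de Sitter space with the Higuchi bound $m^2\ge2H^2$ \cite{higuchi}.

In this letter both problems are solved, at the level of linear perturbations, with classical fields and without branes or warping. The length of the fifth dimension is fixed by a constraint of the mimetic type \cite{lim,mimetic}. Spacelike fields of a related kind have been used for thick branes \cite{zhong} and for the cosmological constant problem \cite{khoury}. Freezing the lapse of the fifth dimension is also the step that links KK theory to massive gravity \cite{drmt}. What is new here, to our knowledge, is the stability analysis. We obtain a necessary and sufficient condition for the whole KK tower to be ghost free, valid on an arbitrary background with matter, and we prove that the tower decays on the holographic background.

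Section 2 contains the action and the field equations. The holographic solution and its GCG description are obtained in section 3. The speeds and kinetic terms of the KK modes are found in section 4, and their evolution in section 5. Section 6 is a discussion.

\section{Field Equations with a Static Fifth Dimension}
\label{sec2}

We use the signature $(-++++)$ and set the five-dimensional gravitational coupling to one. The action is:
\begin{multline}
\label{action}
S=\int d^5x\sqrt{-g_5}\,\Big[\frac12R_5+P(\phi,X)\\
+\frac{\lambda}{2}\left(\partial_M\chi\,\partial^M\chi-1\right)\Big],
\end{multline}
where $X=-\frac12\partial_M\phi\,\partial^M\phi$ and $\lambda$ is a Lagrange multiplier. The fifth dimension is the orbifold $S^1/Z_2$, with $y\sim y+2\pi\ell$ and $y\sim-y$. The metric, $\phi$ and $\lambda$ are invariant under both maps, while:
\begin{equation}
\label{chi}
\chi(y+2\pi\ell)=\chi(y)+2\pi\ell,\qquad \chi(-y)=-\chi(y).
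\end{equation}
The fixed planes carry no tension. With $\phi_M=\partial_M\phi$ and $\chi_M=\partial_M\chi$, the field equations are:
\begin{gather}
G^{(5)}_{MN}=P_X\phi_M\phi_N+Pg_{MN}-\lambda\chi_M\chi_N,\label{ein}\\
\nabla_M(P_X\phi^M)+P_\phi=0,\label{phieq}\\
\nabla_M(\lambda\chi^M)=0,\qquad \chi_M\chi^M=1.\label{chieq}
\end{gather}
The first of eqs. (\ref{chieq}) follows from the others by the Bianchi identity. For $X>0$ the field $\phi$ is a perfect fluid with velocity $U_M=-\phi_M/\sqrt{2X}$ and:
\begin{equation}
\label{fluid}
p=P,\qquad \rho=2XP_X-P,\qquad c_s^2=\frac{P_X}{\rho_X}.
\end{equation}

Consider $\chi=y$ and the metric:
\begin{equation}
\label{metric}
ds^2=g_{\mu\nu}dx^\mu dx^\nu+dy^2,
\end{equation}
with $g_{\mu\nu}$, $\phi$ and $\lambda$ independent of $y$. Then eqs. (\ref{chieq}) and the $\mu y$ components of eq. (\ref{ein}) hold identically. The $\mu\nu$ components and eq. (\ref{phieq}) are the four-dimensional Einstein and matter equations, so that $R=\rho-3p$. The $yy$ component reads $-R/2=p-\lambda$ and only fixes the multiplier:
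\begin{equation}
\label{tau}
\lambda=\tau\equiv\frac{\rho-p}{2}.
\end{equation}
Thus every solution of four-dimensional general relativity with this matter is an exact solution of the five-dimensional theory, with constant $G$. The pressure along $y$ is $p_5=p-\tau$, which gives $\rho+p_5=(\rho+3p)/2$. This is the NEC violation required in \cite{sw} during acceleration, and the multiplier supplies it without tuning. We shall need the four-dimensional Einstein equations in the form:
\begin{equation}
\label{ricci}
R_{\mu\nu}-P_X\phi_\mu\phi_\nu=\tau g_{\mu\nu}.
\end{equation}

For a flat universe in which $d$ directions expand with scale factor $a$ and $H=\dot a/a$, we have:
\begin{equation}
\label{frw}
\rho=\frac{d(d-1)}{2}H^2,\qquad \rho+p=(d-1)\varepsilon,
\end{equation}
where $\varepsilon\equiv-\dot H$. Our model has $d=3$. The geometry of \cite{gsp} has $d=4$ and is obtained by omitting the last term of eq. (\ref{action}). We keep $d$ general where possible, so that this case is also covered.

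\section{Interacting Holographic GCG model and its Action}
\label{sec3}

The dark sector is divided as $\rho=\rho_m+\rho_\Lambda$, with $p=\omega_\Lambda\rho_\Lambda$. The interaction is that of \cite{gsp}, written for general $d$:
\begin{gather}
\dot\rho_m+dH\rho_m=Q,\qquad Q=d\,b^2H\rho,\label{contm}\\
\dot\rho_\Lambda+dH(1+\omega_\Lambda)\rho_\Lambda=-Q,\label{contl}
\end{gather}
where $0<b^2<1$. The holographic density is:
\begin{equation}
\label{hol}
\rho_\Lambda\propto L^{2s},\qquad L=\frac1H,\qquad s>-1 .
\end{equation}
The model of \cite{gsp} has $s=1$. The Tsallis model of \cite{saha}, with exponent $\delta$, has $s=\delta-2$.

Let $\Omega_\Lambda=\rho_\Lambda/\rho$, $\omega=p/\rho$ and $\omega_\Lambda^{eff}=\omega_\Lambda+b^2/\Omega_\Lambda$. Since $\rho_\Lambda\propto\rho^{-s}$, the continuity equations give $1+\omega_\Lambda^{eff}=-s(1+\omega)$. We also have $\omega=\omega_\Lambda^{eff}\Omega_\Lambda-b^2$. With $\Omega_*=1-b^2$, these two relations yield:
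\begin{equation}
\label{eos}
\omega_\Lambda^{eff}=-\frac{1+s\Omega_*}{1+s\Omega_\Lambda},\qquad
1+\omega=\frac{\Omega_*-\Omega_\Lambda}{1+s\Omega_\Lambda}.
\end{equation}
The first expression is the one found in \cite{gsp,saha}, and it does not depend on $d$. From $\Omega_\Lambda\propto\rho^{-1-s}$ we obtain:
\begin{equation}
\label{omdot}
\dot\Omega_\Lambda=d(1+s)H\,\frac{\Omega_\Lambda(\Omega_*-\Omega_\Lambda)}{1+s\Omega_\Lambda}.
\end{equation}
We take the branch $0<\Omega_\Lambda<\Omega_*$, the only one on which the DE fraction grows. There:
\begin{equation}
\label{exact}
a^{d(1+s)\Omega_*}\propto\frac{\Omega_\Lambda}{(\Omega_*-\Omega_\Lambda)^{1+s\Omega_*}} .
\end{equation}
So $\Omega_\Lambda$ rises from $0$ to $\Omega_*$, $\omega$ falls from $-b^2$ to $-1$, and $H$ decreases to a constant $H_*>0$. For $s>0$ the DE is phantom at every finite time.

The quantity used as a test of stability in \cite{gsp,saha} is:
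\begin{equation}
\label{vold}
v_\Lambda^2=\frac{d(\omega_\Lambda^{eff}\rho_\Lambda)}{d\rho_\Lambda}
=\omega_\Lambda^{eff}\,\frac{1-\Omega_\Lambda}{1+s\Omega_\Lambda}.
\end{equation}
This agrees with \cite{saha} and is negative throughout the evolution. The expression $\omega_\Lambda^{eff}(1-2\Omega_\Lambda)$ of \cite{gsp}, which is positive today, arises because a factor $1+\Omega_\Lambda$ is lost between eqs. (34) and (36) of its arXiv version. The stability of that model is therefore not established. However, $v_\Lambda^2$ need not be the speed of any wave, and an action is needed to decide the question.

A phantom fluid has $P_X<0$ and is a ghost. We therefore identify the GCG with the whole dark sector, for which $\rho+p>0$. We take the Lagrangian of \cite{bento} with a field dependent $A>0$:
\begin{equation}
\label{bi}
P=-A(\phi)^{\frac1{1+\alpha}}(1-Z)^{\frac{\alpha}{1+\alpha}},\quad
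Z=(2X)^{\frac{1+\alpha}{2\alpha}},
\end{equation}
defined for $0<Z<1$. Eq. (\ref{fluid}) gives $\rho^{1+\alpha}=A/(1-Z)$ and $p=-(1-Z)\rho$. Hence eq. (\ref{gcg}) holds for every configuration, and:
\begin{equation}
\label{cs}
P_X>0,\qquad 0<c_s^2=-\alpha\omega<1 .
\end{equation}
We fix $A(\phi)$ by the usual reconstruction method \cite{paddy}. Along the solution (\ref{exact}) we set:
\begin{equation}
\label{recon}
\dot\phi=(1+\omega)^{\frac{\alpha}{1+\alpha}},\qquad A=-\omega\rho^{1+\alpha}.
\end{equation}
Since $\dot\phi>0$, this defines a smooth positive function $A(\phi)$. The field then has the required $\rho$ and $p$, and eq. (\ref{phieq}) follows from the continuity equation. The holographic history is thus an exact solution for every $\alpha$, with $\alpha b^2<c_s^2<\alpha$.

We also need its late time behaviour. On any interval $t\ge t_0$, the function $\varepsilon=\frac d2H^2(1+\omega)$ equals $\Omega_*-\Omega_\Lambda$ times a smooth positive function of $\Omega_\Lambda$. Eq. (\ref{omdot}) then gives:
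\begin{equation}
\label{late}
\frac{\dot\varepsilon}{\varepsilon}=-\gamma H+O(\varepsilon),\qquad \dot c_s=O(\varepsilon),
\end{equation}
where:
\begin{equation}
\label{gamma}
\gamma=\frac{d(1+s)\Omega_*}{1+s\Omega_*}=d-\frac{d\,b^2}{1+s\Omega_*}.
\end{equation}
The interaction makes $\gamma$ strictly smaller than $d$. Note also that $\int_{t_0}^\infty\varepsilon\,dt=H(t_0)-H_*$ is finite.

\section{Squared Speeds of the Kaluza-Klein Modes and Absence of Ghosts}
\label{sec4}

In this section the background $(g_{\mu\nu},\phi)$ is any smooth, globally hyperbolic four-dimensional solution which obeys $P_X>0$ and $0<c_s^2\le1$. No symmetry is assumed.

We first choose $y=\chi$, so that the constraint gives $\delta g_{yy}=0$. The components $\delta g_{\mu y}$ are odd and periodic. Their integrals over $y$ are even and periodic, and generate a coordinate change which removes them. Every perturbation can therefore be written in the form (\ref{metric}) and expanded in modes:
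\begin{equation}
\label{modes}
\delta g_{\mu\nu}=h_{\mu\nu}(x)\cos my,\quad \delta\phi=\varphi(x)\cos my,
\end{equation}
with $m=n/\ell$ and $n=0,1,2,\dots$. To first order in $K_{\mu\nu}=\frac12\partial_yg_{\mu\nu}$ the Gauss-Codazzi relations are:
\begin{gather}
G^{(5)}_{\mu\nu}=G_{\mu\nu}-\partial_y(K_{\mu\nu}-Kg_{\mu\nu}),\nonumber\\
G^{(5)}_{\mu y}=\nabla^\nu K_{\mu\nu}-\nabla_\mu K,\qquad G^{(5)}_{yy}=-\tfrac12R .
\end{gather}
The $yy$ equation only determines $\delta\lambda$. The level $n=0$ is thus four-dimensional general relativity, with no radion. For $n\ge1$ we obtain:
\begin{gather}
\delta(G_{\mu\nu}-T_{\mu\nu})+\frac{m^2}{2}(h_{\mu\nu}-hg_{\mu\nu})=0,\label{lin1}\\
\delta\left[\nabla_\mu(P_X\phi^\mu)+P_\phi\right]=m^2P_X\varphi,\label{lin2}\\
\nabla^\nu h_{\mu\nu}-\nabla_\mu h=2P_X\varphi\,\phi_\mu,\label{vec}
\end{gather}
where $T_{\mu\nu}$ is the energy-momentum tensor of $\phi$ and $h=h^\mu{}_\mu$. Eq. (\ref{vec}) also follows from the divergence of eq. (\ref{lin1}) together with eq. (\ref{lin2}).

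Inserting eqs. (\ref{vec}), (\ref{ricci}) and (\ref{phieq}) in $\delta R=\nabla^\mu\nabla^\nu h_{\mu\nu}-\Box h-R^{\mu\nu}h_{\mu\nu}$ gives $\delta R=-2\delta p-\tau h$. The trace of eq. (\ref{lin1}) then becomes a further constraint:
\begin{equation}
\label{trace}
(3m^2-2\tau)\,h=2(\delta\rho-\delta p).
\end{equation}

Eqs. (\ref{lin1}) and (\ref{lin2}) come from the quadratic part of the action (\ref{action}). Up to a positive factor its Lagrangian is:
\begin{equation}
\label{lag}
\mathcal L=\mathcal L_0[h,\varphi]-\frac{m^2}{8}(h_{\mu\nu}h^{\mu\nu}-h^2)-\frac{m^2}{2}P_X\varphi^2 .
\end{equation}
Here $\mathcal L_0$ is the quadratic Lagrangian of the four-dimensional theory, which is invariant under linearized coordinate changes. To separate the helicities we introduce St\"uckelberg fields \cite{ags,hinter}:
\begin{gather}
h_{\mu\nu}=j_{\mu\nu}+2\nabla_{(\mu}\xi_{\nu)},\qquad \varphi=\hat\varphi+\xi^\mu\phi_\mu,\nonumber\\
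j_{\mu\nu}=\hat h_{\mu\nu}+\sigma g_{\mu\nu},\qquad \xi_\mu=\frac{B_\mu}{m}+\frac{\nabla_\mu\sigma}{m^2}.\label{stu}
\end{gather}
Up to a divergence, $\nabla_\mu\xi_\nu\nabla^\nu\xi^\mu$ equals $(\nabla_\mu\xi^\mu)^2-R_{\mu\nu}\xi^\mu\xi^\nu$. With $F_{\mu\nu}=2\nabla_{[\mu}B_{\nu]}$, eq. (\ref{lag}) becomes:
\begin{align}
\mathcal L={}&\mathcal L_0[j,\hat\varphi]-\frac{m^2}{2}(j^{\mu\nu}-jg^{\mu\nu})\nabla_\mu\xi_\nu\nonumber\\
&-\frac18F_{\mu\nu}F^{\mu\nu}+\frac{m^2}{2}(R_{\mu\nu}-P_X\phi_\mu\phi_\nu)\xi^\mu\xi^\nu\nonumber\\
&-\frac{m^2}{8}(j_{\mu\nu}j^{\mu\nu}-j^2)-\frac{m^2}{2}P_X\hat\varphi(\hat\varphi+2\xi^\mu\phi_\mu).\label{lag2}
\end{align}
By eq. (\ref{ricci}), the tensor which multiplies $\xi^\mu\xi^\nu$ is $\tau g_{\mu\nu}$. The KK mass of the matter field cancels exactly the part of the Ricci tensor which singles out the fluid frame. This is why no symmetry is needed.

We now collect the terms with two derivatives. In $\mathcal L_0[j,\hat\varphi]$ they are $-\frac14j^{\mu\nu}\mathcal G_{\mu\nu}[j]$ and $-\frac12P_X\tilde g^{\mu\nu}\nabla_\mu\hat\varphi\nabla_\nu\hat\varphi$. Here $\mathcal G$ is the second derivative part of the linearized Einstein tensor, and:
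\begin{equation}
\tilde g^{\mu\nu}=g^{\mu\nu}-(c_s^{-2}-1)U^\mu U^\nu .
\end{equation}
Since $\mathcal G_{\mu\nu}[\sigma g]=g_{\mu\nu}\Box\sigma-\nabla_\mu\nabla_\nu\sigma$, the second term of eq. (\ref{lag2}) contributes $\frac12j^{\mu\nu}\mathcal G_{\mu\nu}[\sigma g]$. In the sum the mixing of $\hat h_{\mu\nu}$ with $\sigma$ cancels, and $\frac34\sigma\Box\sigma$ is left. We obtain:
\begin{multline}
\label{princ}
\mathcal L=-\frac14\hat h^{\mu\nu}\mathcal G_{\mu\nu}[\hat h]-\frac18F_{\mu\nu}F^{\mu\nu}
-\frac{3m^2-2\tau}{4m^2}(\nabla\sigma)^2\\
-\frac12P_X\tilde g^{\mu\nu}\nabla_\mu\hat\varphi\nabla_\nu\hat\varphi+\dots,
\end{multline}
where each omitted term has at most one derivative of the perturbations.

The fields $h_{\mu\nu}$ and $\varphi$ are unchanged by the gauge transformations:
\begin{gather}
\delta\hat h_{\mu\nu}=2\nabla_{(\mu}\eta_{\nu)}+m\eta g_{\mu\nu},\qquad \delta\hat\varphi=\eta^\mu\phi_\mu,\nonumber\\
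\delta B_\mu=\nabla_\mu\eta-m\eta_\mu,\qquad \delta\sigma=-m\eta .
\end{gather}
Under these, $\mathcal C_\mu=\nabla^\nu\hat h_{\mu\nu}-\frac12\nabla_\mu\hat h$ and $\mathcal C=\nabla^\mu B_\mu$ change by:
\begin{gather}
\delta\mathcal C_\mu=\Box\eta_\mu+R_{\mu\nu}\eta^\nu-m\nabla_\mu\eta,\nonumber\\
\delta\mathcal C=\Box\eta-m\nabla^\mu\eta_\mu .\label{gauge}
\end{gather}
This is a system of wave operators, so the gauge $\mathcal C_\mu=\mathcal C=0$ can always be reached. We add $-\frac14(\mathcal C_\mu\mathcal C^\mu+\mathcal C^2)$ to eq. (\ref{princ}). For $3m^2\ne2\tau$ the resulting equations express:
\begin{equation}
\label{waves}
\Box\hat h_{\mu\nu},\quad \Box B_\mu,\quad \Box\sigma,\quad \tilde g^{\mu\nu}\nabla_\mu\nabla_\nu\hat\varphi
\end{equation}
linearly in terms of the fields and their first derivatives. As $c_s\le1$, a surface which is spacelike for $g$ is also spacelike for $\tilde g$. The system is therefore symmetric hyperbolic in first order form. Its Cauchy problem is well posed, and no signal leaves the light cone.

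The gauge conditions are preserved, by the argument used for harmonic coordinates \cite{wald}. Gauge invariance implies that $(\mathcal C_\mu,\mathcal C)$ obeys the homogeneous wave system adjoint to (\ref{gauge}). If it vanishes initially, the initial value constraints make its normal derivative vanish as well. It then vanishes everywhere.

The sixteen fields and five gauge parameters leave $16-2\times5=6$ modes at each level. At short wavelengths they decouple according to eq. (\ref{princ}). There are two modes of helicity two, two of helicity one, the mode $\sigma$ and the sound wave. Their squared speeds are exactly:
\begin{equation}
\label{speeds}
v^2_{\pm2}=v^2_{\pm1}=v^2_\sigma=1,\qquad v^2_\varphi=c_s^2 .
\end{equation}
All kinetic terms except that of $\sigma$ are positive. The kinetic term of $\sigma$ has the sign of $3m^2-2\tau$, which is smallest at $n=1$. We conclude that \emph{around any such background, all modes of the KK tower have positive kinetic terms if and only if}
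\begin{equation}
\label{bound}
\rho-p<\frac{3}{\ell^2}
\end{equation}
\emph{at every point. Each level is then well posed, causal and free of gradient instability. Where the inequality is reversed, the first level contains a ghost.}

For several fields with Lagrangians $P_I(\phi_I,X_I)$ of the same type, eqs. (\ref{ricci}) and (\ref{lag2}) hold with a sum over the fields. The conclusion is unchanged, with $\rho-p$ replaced by $\sum_I(\rho_I-p_I)$.

On the holographic solution, eqs. (\ref{frw}) and (\ref{eos}) turn the condition (\ref{bound}) into:
\begin{equation}
\label{boundhol}
\frac{\ell^2}{L^2}<\frac{1}{1-\omega}=\frac{1+s\Omega_\Lambda}{1+b^2+(1+2s)\Omega_\Lambda}.
\end{equation}
The right side exceeds $1/2$ and tends to $1/2$ at late times. So $L>\sqrt2\,\ell$ is sufficient at every epoch, and the number $\sqrt2$ cannot be lowered.

\section{Evolution of Perturbations and Stability of the Model}
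\label{sec5}

Positive kinetic terms and real speeds do not exclude growth over long times. We now follow all modes on the holographic solution, starting at any time $t_0$ with $L(t_0)>\sqrt2\,\ell$. Let $k\ne0$ be the comoving wave number, and define:
\begin{gather}
q=\frac ka,\qquad \mu^2=m^2-2H^2,\nonumber\\
\nu^2=q^2+m^2,\qquad \bar\nu^2=q^2+\mu^2 .
\end{gather}
The constants $C$ and those implied by $O(\cdot)$ may depend on the background, $\ell$ and $t_0$, but never on $k$, $n$ or $t$. Since $H$ decreases, $\mu^2\ge[1-2\ell^2H(t_0)^2]m^2$ for $n\ge1$. Hence $1/\mu$, $m/\mu$ and $\nu/\bar\nu$ are bounded. The mode equations have real coefficients, so we take the amplitudes to be real.

Each massive sector will be reduced to oscillators of the form:
\begin{equation}
\label{osc}
\dot x_1=-\Gamma_1x_1+\varpi x_2,\qquad \dot x_2=-\Gamma_2x_2-\varpi x_1 .
\end{equation}
Here $\Gamma_1\ge0$, $\Gamma_2\ge\Gamma_0>0$, $\varpi\ge\varpi_0>0$ and $|\Gamma_1+\Gamma_2+\dot\varpi/\varpi|\le M\varpi$, with constants $\Gamma_0$, $\varpi_0$, $M$ independent of $k$ and $n$. For a constant $\kappa>0$, the function $\mathcal E=x_1^2+x_2^2+\kappa x_1x_2/\varpi$ obeys:
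\begin{equation}
\dot{\mathcal E}\le-2\Gamma_0x_2^2+\kappa(x_2^2-x_1^2)+\kappa M|x_1x_2| .
\end{equation}
We use $2M|x_1x_2|\le x_1^2+M^2x_2^2$ and take $\kappa$ below both $\varpi_0$ and $4\Gamma_0/(3+M^2)$. This gives:
\begin{equation}
\label{lyap}
\frac12\le\frac{\mathcal E}{x_1^2+x_2^2}\le\frac32,\qquad \dot{\mathcal E}\le-\frac\kappa3\,\mathcal E .
\end{equation}

For the \emph{massive tensor modes} we put $h_{ij}=a^2D_{ij}$, with $D_{ij}$ transverse and traceless. Eq. (\ref{lin1}) gives:
\begin{equation}
\ddot D+3H\dot D+\nu^2D=0 .
\end{equation}
The pair $(D,\dot D/\nu)$ obeys eq. (\ref{osc}) with $\varpi=\nu$, $\Gamma_1=0$ and $\Gamma_2=(3-q^2/\nu^2)H$.

For the \emph{massive vector modes} we put $h_{0i}=aV_i$ and $h_{ij}=2a^2\partial_{(i}Y_{j)}$, with $V_i$ and $Y_i$ transverse. The $0i$ component of eq. (\ref{lin1}) and the constraint (\ref{vec}) give:
\begin{equation}
k\dot Y=\frac{\nu^2}{q}V,\qquad \dot V=-4HV-qkY .
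\end{equation}
The pair $(kY,\nu V/q)$ obeys eq. (\ref{osc}) with $\varpi=\nu$, $\Gamma_1=0$ and $\Gamma_2=(3+q^2/\nu^2)H$. By eq. (\ref{lyap}), both sectors decay exponentially.

For the \emph{massive scalar modes} we put:
\begin{gather}
h_{00}=-2\Phi,\qquad h_{0i}=\partial_i\beta,\qquad \varphi=\dot\phi\,v,\nonumber\\
h_{ij}=2a^2(\psi\delta_{ij}+\partial_i\partial_jE).
\end{gather}
With $\theta=3\psi-k^2E$ and $f=\Phi-\dot v$, we have $h=2(\Phi+\theta)$ and $\delta X=\dot Xv-2Xf$. Therefore:
\begin{equation}
\label{drho}
\delta\rho=-6H\varepsilon v-\frac{2\varepsilon f}{c_s^2},\qquad \delta p=\dot p\,v-2\varepsilon f,
\end{equation}
where $\dot p=6H\varepsilon+2\dot\varepsilon=O(\varepsilon)$. The space and time components of eq. (\ref{vec}) are:
\begin{align}
\dot\beta&=-3H\beta-2\Phi-4\psi,\label{e1}\\
\dot\theta&=-H\theta+3H\Phi-\tfrac12q^2\beta-2\varepsilon v.\label{e2}
\end{align}
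The $0i$ and $00$ components of eq. (\ref{lin1}) are:
\begin{gather}
\dot\psi=H\Phi-\varepsilon v+\tfrac14m^2\beta,\label{e3}\\
2H(\dot\theta-3H\Phi+q^2\beta)+2q^2\psi+m^2\theta=\delta\rho.\label{e4}
\end{gather}
Eq. (\ref{lin2}) is the continuity equation:
\begin{equation}
\label{e5}
\dot{\delta\rho}+3H(\delta\rho+\delta p)+2\varepsilon(\dot\theta+q^2\beta+\nu^2v)=0 .
\end{equation}

We introduce $\Psi=2\psi+H\beta$ and $u=v+\beta/2$. Eqs. (\ref{e1}) and (\ref{e3}) give:
\begin{align}
\dot\Psi&=-2H\Psi+\tfrac12\mu^2\beta-2\varepsilon u,\label{s1}\\
\dot\beta&=-H\beta-2\Psi+2\theta-h,\label{s2}\\
\dot u&=-f-\tfrac12H\beta-\Psi.\label{s3}
\end{align}
Next we insert eqs. (\ref{drho}) and (\ref{e2}) in eqs. (\ref{e4}) and (\ref{e5}). Using the background identity $\ddot\rho+3H(\dot\rho+\dot p)=6\varepsilon^2$, we obtain:
\begin{gather}
\mu^2\theta=-q^2\Psi-2\varepsilon\Big(Hv+\frac f{c_s^2}\Big),\label{s4}\\
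\frac{1}{a^3\varepsilon}\frac{d}{dt}\Big(\frac{a^3\varepsilon f}{c_s^2}\Big)=q^2u+(m^2+\varepsilon)v-H\theta.\label{s5}
\end{gather}
Finally $\tau=3H^2-\varepsilon$, so that eq. (\ref{trace}) reads:
\begin{equation}
\label{s6}
(3\mu^2+2\varepsilon)\,h=2(\delta\rho-\delta p).
\end{equation}
Eqs. (\ref{s1})--(\ref{s6}) form a closed first order system for $\Psi$, $\beta$, $u$ and $f$. The graviton and the sound wave are separated by the variables:
\begin{gather}
z_1=\bar\nu\Psi,\qquad z_2=\tfrac12\mu^2\beta,\nonumber\\
z_3=\nu\Big(u+\frac{H\Psi}{\mu^2}\Big),\qquad z_4=-\frac{f}{c_s}.\label{zdef}
\end{gather}
From these definitions, $\nu\Psi$, $\nu u$, $\beta$, $v$ and $f$ are all $O(|z|)$. Eqs. (\ref{drho}) and (\ref{s6}) then give $\mu^2h=O(\varepsilon|z|)$. Using $d\mu^2/dt=4H\varepsilon$ and eq. (\ref{late}), the system becomes:
\begin{align}
\dot z_1&=-\Big(2+\frac{q^2}{\bar\nu^2}\Big)Hz_1+\bar\nu z_2+r_1,\nonumber\\
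\dot z_2&=-Hz_2-\bar\nu z_1+r_2,\nonumber\\
\dot z_3&=-\frac{q^2}{\nu^2}Hz_3+c_s\nu z_4-\frac{m^2\nu}{\mu^2\bar\nu}z_1+r_3,\nonumber\\
\dot z_4&=-(3-\gamma)Hz_4-c_s\nu z_3\nonumber\\
&\qquad+\frac{c_sm^2}{\mu^2}\Big(z_2+\frac{H}{\bar\nu}z_1\Big)+r_4,\label{zsys}
\end{align}
where $|r_i|\le C\varepsilon|z|$.

Apart from the $r_i$, the pair $(z_1,z_2)$ is an oscillator (\ref{osc}) with $\varpi=\bar\nu$. The pair $(z_3,z_4)$ is an oscillator with $\varpi=c_s\nu$, driven by the first pair through bounded coefficients. Its friction $\Gamma_2=(3-\gamma)H$ is positive by eq. (\ref{gamma}), because $b^2>0$. Let $\mathcal E_1$ and $\mathcal E_2$ be the functions $\mathcal E$ of the two pairs, with a common $\kappa$. The driving terms add at most $C\sqrt{\mathcal E_1\mathcal E_2}\le\kappa\mathcal E_2/6+C_1\mathcal E_1$ to $\dot{\mathcal E}_2$, for some constant $C_1>0$. Hence:
\begin{align}
\dot{\mathcal E}_1&\le-\frac\kappa3\mathcal E_1+C\varepsilon(\mathcal E_1+\mathcal E_2),\nonumber\\
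\dot{\mathcal E}_2&\le-\frac\kappa6\mathcal E_2+C_1\mathcal E_1+C\varepsilon(\mathcal E_1+\mathcal E_2).
\end{align}
The sum $W=\mathcal E_2+6C_1\mathcal E_1/\kappa$ thus obeys $\dot W\le(-\kappa/6+C\varepsilon)W$. Since $\varepsilon$ is integrable, we arrive at:
\begin{equation}
\label{decay}
|z(t)|\le C\,e^{-\kappa(t-t_0)/12}\,|z(t_0)| .
\end{equation}
By eqs. (\ref{s4}), (\ref{s6}) and (\ref{zdef}), the metric amplitudes $\Phi$, $q\beta$, $\psi$, $k^2E$, the density $\delta\rho$ and the velocity $\nu v$ are bounded by $C(1+q)|z|$. They all decay.

It remains to treat the \emph{massless modes}. We keep $d$ general. For $d=4$ the wave vector includes the fifth direction, and these are all the modes of the geometry of \cite{gsp}. The reduction is that of Garriga and Mukhanov \cite{garriga}. We take $\varphi=0$, spatial metric $a^2e^{2\zeta}\delta_{ij}$, lapse $1+\Phi$ and shift $\partial_i\beta$. With $J=\dot\zeta-H\Phi$, the quadratic Lagrangian is:
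\begin{multline}
\mathcal L_0=\frac{d-1}{2}\Big[-dJ^2-2q^2\beta J+\frac{\varepsilon\Phi^2}{c_s^2}\\
+(d-2)q^2\zeta^2+2q^2\zeta\Phi\Big].
\end{multline}
Variation of $\beta$ gives $J=0$. After an integration by parts with the measure $a^d\,dt$ we obtain:
\begin{equation}
\mathcal L_0=\frac{(d-1)\varepsilon}{2H^2}\Big(\frac{\dot\zeta^2}{c_s^2}-q^2\zeta^2\Big),
\end{equation}
which has the right signs at every epoch. The pair $(x_1,x_2)=(q\zeta,\dot\zeta/c_s)$ obeys equations of the form (\ref{osc}) with $\varpi=c_sq$, $\Gamma_1=H$ and $\Gamma_2=(d-\gamma)H+O(\varepsilon)$. Now $\varpi$ tends to zero, but both variables are damped. Differentiating $x_1^2+x_2^2$ gives directly:
\begin{equation}
|x(t)|\le C\left[\frac{a(t_0)}{a(t)}\right]^{\min(1,\,d-\gamma)}|x(t_0)| .
\end{equation}
So $\dot\zeta$ is integrable and $\zeta$ tends to a constant, while $\delta\rho=-(d-1)\varepsilon\dot\zeta/(c_s^2H)$ decays. The tensor modes obey $\ddot D+dH\dot D+q^2D=0$, and the same estimate applies with $c_s=1$ and $\gamma=0$. The momentum constraint removes the vector modes, since the fluid is irrotational.

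We conclude that \emph{for all $s>-1$, $0<b^2<1$ and $0<\alpha\le1$, the holographic solution with a static fifth dimension is linearly stable from any time at which $L>\sqrt2\,\ell$. The massless modes stay bounded, and every massive mode decays exponentially, uniformly in wave number and KK level.} The solution with $d=4$ is linearly stable from any initial time, with no condition on $\ell$.

\section{Discussion}

We have obtained an interacting holographic GCG model whose fifth dimension keeps a fixed size. For $s=1$ it has the effective equation of state $(b^2-2)/(1+\Omega_\Lambda)$ of \cite{gsp}, and the value $\Omega_\Lambda\approx0.73$ used there allows $0<b^2<0.27$. Stability now refers to all scalar, vector and tensor modes and to all later times. The result includes the Tsallis exponents $\delta>1$, which the test (\ref{vold}) classifies as unstable \cite{saha}. The constants in section \ref{sec5} depend on $t_0$, which leaves room for the usual finite growth of structure during matter domination.

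The condition (\ref{bound}) extends the Higuchi bound to backgrounds with matter and without symmetry. In a flat universe it reads $m^2>2H^2+\frac23\dot H$. The closest earlier systems are a Fierz-Pauli graviton in a Friedmann universe \cite{berk} and bigravity with twin matter \cite{aoki,kolb}. There the matter perturbation does not share the mass of the graviton. If the last term of eq. (\ref{lag}) is dropped, eq. (\ref{lag2}) gives $\sigma$ a kinetic tensor proportional to $3m^2g^{\mu\nu}-2R^{\mu\nu}$. Its time component reproduces the bound $m^2>2(H^2+\dot H)$ of \cite{berk,kolb}, which is a check on the calculation. In that case the squared speed of $\sigma$ depends on the background and can be negative. In the KK tower it is always one.

Both the constraint and the orbifold are needed. Suppose that the multiplier term is replaced by a function $\mathcal U(\chi_M\chi^M)$. A static fifth dimension then requires $2\,\mathcal U'=3H^2+\dot H$, which is positive during acceleration. The term $\mathcal U'\partial_\mu\delta\chi\,\partial^\mu\delta\chi$ makes $\delta\chi$ a ghost. Suppose instead that the orbifold is replaced by a circle. A $y$-independent component $g_{\mu y}=B_\mu$ then survives. The steps leading to eq. (\ref{lag2}) give it the Lagrangian $-\frac18F_{\mu\nu}F^{\mu\nu}+\frac12\tau B_\mu B^\mu$. Its squared mass $-2\tau$ is negative, so its longitudinal mode is a ghost.

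The analysis is classical and linear. The constraint acts instantaneously along $y$, and causality has been shown for the four-dimensional propagation of each level. A frozen lapse is associated with a low strong coupling scale \cite{drmt}, so the nonlinear and quantum theory needs a separate study. As in \cite{gsp}, the holographic law is imposed on the background and $A$ is reconstructed from it. We have made no fit to data. Structure formation limits the sound speed of a unified fluid \cite{sandvik} and is expected to require a small $\alpha$. This is allowed here, since neither the expansion history nor the condition (\ref{boundhol}) depends on $\alpha$.

\end{document}
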